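# Interaction Achieves the Common Information Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wyner's common information measures the smallest variable that makes several sources conditionally independent, but it assumes that a genie supplies this variable. If the terminals must produce it by communicating, discrete memoryless sources can require strictly more bits. We prove that this gap disappears for smooth sources at high resolution. Suppose that any number of terminals observe vectors whose joint law has a density on a smooth manifold, and quantize with step $1/m$. For every auxiliary variable that removes their dependence, up to $o(\log m)$ bits, a deterministic protocol does the same at the same cost, up to $o(\log m)$ bits. Thus the common information dimension, extended beyond Gaussian laws, is exactly a communication cost. We also prove that the deterministic, randomized and nondeterministic average communication complexities of every smooth function agree to first order in the precision. The results fail if the number of rounds is bounded, and they fail for every finite degree of smoothness.

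## I. Introduction

Wyner's common information [1] is the least information that a variable $W$ must carry about several sources in order to make them conditionally independent. For continuous sources it is often infinite. Li, Hanna, Diggavi and Fragouli [2] proposed to measure it in dimensions. They computed their common information dimension (CID) for Gaussian vectors, and showed that for two such vectors it is the growth rate of the common information under quantization. They asked what holds beyond Gaussian laws and beyond two sources.

In these definitions $W$ comes from a genie who sees every source. Terminals that hold the sources must instead produce $W$ by communicating, which can cost strictly more [3]. The same distinction separates nondeterministic from deterministic communication complexity: exhibiting a proof can be cheaper than finding one.

An example shows why real variables might behave differently. Two terminals each hold a line in the plane and want the intersection point to accuracy $1/m$. A genie writes down the point, using $2\log m$ bits, and each terminal checks it. The obvious protocol sends one line and then one coordinate, using $3\log m$ bits. Over a finite field no protocol matches the genie (Appendix E). Over the reals, however, the terminals can reveal a few digits of their slopes and then repeatedly announce small corrections to a public estimate. The same slope digits serve at every scale, so the total is only slightly above $2\log m$.

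This example is special because the genie's variable is an explicit smooth function of the inputs. An optimal $W$ may be randomized and irregular, and may change with $m$. We ask three questions: (1) Can the terminals always match the genie? (2) How much interaction do they need? (3) How much smoothness is required?

**Contributions.**

- For every smooth source and any number of terminals, we prove that a deterministic protocol matches any auxiliary variable to first order (Theorem 1). For Gaussian vectors the resulting cost is the CID (Corollary 1).
- We prove that computing a smooth function costs no more, to first order, than verifying its value (Theorem 2).
- We show that $D$ rounds and $D+1$ derivatives give an overhead of $O(1/D)\log m$ bits (Theorem 3).
- We show that no bounded number of rounds suffices (Theorem 4), and that the order $1/D$ is optimal in the smoothness (Theorem 5).

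**Paper organization.** Section II reviews related work and states the results we cite. Section III gives the definitions. Section IV contains the main theorems, and Section V the limits on interaction and smoothness. Section VI gives examples and Section VII concludes. The remaining proofs are in the Appendix.

## II. Related Work and Preliminaries

### A. Common Information

Wyner's quantity was extended to several variables in [4]. Its exact version was recently determined for finite and for Gaussian pairs by Yu [5]. These problems all involve a genie.

Tyagi [3] defined the interactive common information by requiring $W$ to be the transcript of a protocol, and related it to the communication needed for secret key agreement. For a doubly symmetric binary source with crossover probability in $(0,1/2)$, it equals one bit and exceeds Wyner's value. Breaking dependence by communication is also studied in [6]; see [7] for a survey. These definitions allow a residual dependence that is sublinear in the block length. We allow one that is sublinear in $\log m$.

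### B. Communication of Real Numbers

Abelson [8] and Luo and Tsitsiklis [9] bounded the number of real messages needed to compute a smooth function. In mechanism design, the dimension of a message space measures the cost of verifying an outcome [10], and so bounds the cost of finding it from below [11]. Sending corrections at shrinking scales is a known method for convex optimization [12] and for linear systems, where it is iterative refinement [13]. Our protocol uses this idea. We know of no earlier theorem that matches the costs of finding and verifying for general smooth problems.

We borrow three further ideas. Replacing smooth maps by Taylor polynomials on small cells, so that semialgebraic geometry applies, follows Yomdin [14]. Lifting polynomial relations to multilinear ones is standard for semialgebraic graphs [15]. Points and lines over a finite field are a classical example of non-extractable information [16].

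### C. Cited Results

**Fact 1.** We call a set *definable* if it is definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ [17]. Definable sets include semialgebraic sets and the graph of the logarithm, and are closed under first-order constructions. The volume of a member of a semialgebraic family of bounded sets is a definable function of the parameter [18]. The following hold in every definable family [19]:

- A point can be chosen definably from each nonempty member.
- Subsets of $\mathbb R$ have a bounded number of components.
- Functions of one variable are continuous and monotone on the intervals between a bounded number of points.

**Fact 2** (strong functional representation [20]). If $I=I(A;B)<\infty$, there is a variable $S$, independent of $A$, such that $B$ is a function of $(A,S)$ and $H(B|S)\le I+\log(I+1)+4$.

**Fact 3** (Radon transform estimate [21]). For a bounded interval $\mathcal I$ and nonnegative $F,G$ on $\mathbb R^2$,
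$$\int_{\mathcal I}\int_{\mathbb R^2}F(\theta)\,G(s,\theta_2-s\theta_1)\,d\theta\,ds\le C_{\mathcal I}\|F\|_{3/2}\|G\|_{3/2}.$$

## III. Notation and Definitions

**Notation.** Logarithms are binary, $|\cdot|$ is the maximum norm, and $B(x,r)$ is a closed ball in that norm. Terminal $i$ observes $X_i\in\mathbb R^{n_i}$, and $Z=(X_1,\dots,X_K)\in\mathbb R^n$. We write $X_{-i}$ for all observations except $X_i$. Let $\langle x\rangle_m=\lfloor mx\rfloor/m$ coordinatewise, $\hat Z=\langle Z\rangle_m$ and $\hat X_i=\langle X_i\rangle_m$. The dependence left by a variable $W$ is
$$\mathrm{TC}(\hat Z|W)=\sum_{i}H(\hat X_i|W)-H(\hat Z|W).$$
It vanishes exactly when the $\hat X_i$ are independent given $W$.

**Definition 1.** The vector $Z$ is a *smooth source* if $H(\lfloor Z\rfloor)<\infty$ and its law is carried by countably many disjoint Borel sets, each contained in a $C^\infty$ submanifold with respect to whose volume the restricted law has a density. A *smooth function* is a vector-valued $C^\infty$ map $f$ on an open set that contains $Z$ almost surely.

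The manifolds may have different dimensions, and the densities need not be continuous. Singular Gaussian vectors and sparse vectors are included.

**Definition 2.** A *certificate* for $(Z,f)$ is a sequence of random variables $W_m$, jointly distributed with $Z$, together with estimates $\hat f=\hat f_m(W_m)$, such that
$$\mathrm{TC}(\hat Z|W_m)=o(\log m),\qquad \mathbb P\big(|f(Z)-\hat f|>m^{-1+\alpha}\big)\to0\quad\text{for every }\alpha>0. \tag{1}$$
Its cost is $I(W_m;\hat Z)$.

With $f=0$, a certificate only has to remove the dependence. Every variable feasible for Wyner's problem for $(\hat X_1,\dots,\hat X_K)$ then qualifies.

In a *protocol*, the terminals write bits on a public board. The board determines who writes next, and each bit is a function of the board and of the writer's observation. The transcript is $\Pi$ and its length is $|\Pi|$. A *round* consists of one prefix-free message from each terminal.

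**Definition 3.** The *Wyner dimension* and the *interactive dimension* are
$$d^{\mathrm W}(Z,f)=\inf\limsup_{m\to\infty}\frac{I(W_m;\hat Z)}{\log m},\qquad d^{\mathrm{int}}(Z,f)=\inf\limsup_{m\to\infty}\frac{\mathbb E|\Pi_m|}{\log m}.$$
The first infimum is over all certificates. The second is over deterministic protocols whose transcripts form a certificate.

**Definition 4.** A *cover* for $(Z,f)$ is a sequence of discrete random variables $W_m$, each value of which specifies a product set $R=R_1\times\dots\times R_K$ and an estimate $\hat f$. We require that $\mathbb P(Z\in R)\to1$, and that $|f-\hat f|\le m^{-1+o(1)}$ at every point of $R$ in the domain of $f$. Its cost is $H(W_m)$.

A cover is a nondeterministic protocol: terminal $i$ only checks that $X_i\in R_i$.

## IV. The Communication Cost of Common Information

### A. Main Results

#### 1) Removing dependence

**Theorem 1.** *Let $Z$ be a smooth source and $f$ a smooth function. For every certificate $(W_m)$ there are deterministic protocols $\Pi_m$ whose transcripts form a certificate and satisfy*
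$$\mathbb E|\Pi_m|\le I(W_m;\hat Z)+o(\log m).$$
*In particular, $d^{\mathrm{int}}(Z,f)=d^{\mathrm W}(Z,f)$.*

**Corollary 1.** *Let $Z$ be Gaussian with covariance $\Sigma$, and let $\Sigma_{-i}$ be the covariance of $X_{-i}$. Then both dimensions of $(Z,0)$ equal the CID of [2] for linear functions, namely*
$$\sum_i\operatorname{rank}\Sigma_{-i}-(K-1)\operatorname{rank}\Sigma .$$

#### 2) Computing functions

**Theorem 2.** *Let $Z$ be a smooth source that has a density on $\mathbb R^n$ and finite total correlation $D_{\mathrm{KL}}(P_Z\|\prod_iP_{X_i})$. Let $f$ be a smooth function. The infimum of $\limsup_m(\text{cost})/\log m$ equals $d^{\mathrm W}(Z,f)$ in each of three models:*

1. *covers;*
2. *protocols with public and private randomness that compute $f$ with the accuracy in (1), the cost being expected length;*
3. *deterministic protocols with the same accuracy and cost measure.*

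Replacing $m$ by $m^{1+\alpha}$ with $\alpha\downarrow0$ shows that the exponent is the same for accuracy $1/m$.

#### 3) Finitely many rounds

**Theorem 3.** *There is an absolute constant $C_0$ with the following property. Let $D\ge6$ be an integer, and let $Z,f$ be as in Definition 1 with $C^{D+1}$ in place of $C^\infty$. For all large $m$ there is a deterministic protocol with at most $D$ rounds such that:*

1. *$\mathbb P(|f(Z)-\hat f|>m^{-1+1/D})\le 2/D$;*
2. *$\mathrm{TC}(\hat Z|\Pi)\le (C_0n/D)\log m$;*
3. *for every certificate $(W_m)$, and all $m$ beyond a threshold depending on it,*
$$\mathbb E|\Pi|\le I(W_m;\hat Z)+(C_0n/D)\log m.$$

*If $Z$ has a density on $\mathbb R^n$, item 3 also holds for every cover. Moreover, the transcript specifies a product set on which $|f-\hat f|\le m^{-1+1/D}$, and which contains $Z$ with probability at least $1-2/D$.*

### B. Proofs of Theorems 1–3

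We first show that no certificate does better than the largest product sets in a family of bounded algebraic complexity. These sets can be selected so that moving their base point almost translates them. The terminals then move a public base point until the selected set reaches their input.

Put $\epsilon=1/D$. Throughout, $m$ is large, and constants in $O(\cdot)$ may depend on $Z,f,D$. We write $\alpha\preceq\beta$ if $\alpha\le\beta+Cn\epsilon\log m$ for all large $m$, with $C$ an absolute constant.

#### 1) Local polynomial models

By inner regularity, choose finitely many disjoint compact sets $\mathcal M_j$ in the domain of $f$ with the following properties. Their union $\mathcal M$ has probability at least $1-\epsilon$. On $\mathcal M_j$, some $d_j$ coordinates, written $z'$, have a bounded density. The remaining coordinates satisfy $z''=G_j(z')$ with $G_j\in C^{D+1}$. With $\bar d=\sum_j d_j\,\mathbb P(Z\in\mathcal M_j)$, the bounded densities give
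$$H(\hat Z)\ge\bar d\log m-O(1). \tag{2}$$

Define the scales
$$b=\lceil m^{1/(D+1)}\rceil,\quad \eta=1/b,\quad T=D-4,\quad \rho_t=\eta^{t+4}\ (0\le t\le T),\quad \delta=\rho_T=\eta^D .$$
Both $1/m$ and $\eta^{D+1}$ are $o(\delta)$. Both $\log b$ and $\log(m\delta)$ are at most $\epsilon\log m$.

Let $Y=\langle\hat Z\rangle_{b^4}$ and $q=\langle Y\rangle_b$. Then $|Z-Y|\le2\rho_0$, $|Z-q|\le2\eta$ and $H(Y)\preceq0$. Call $q$ *active* if $B(q,2\eta)$ meets some $\mathcal M_j$. This index $j$ is unique for large $m$, and we write $d=d_j$.

For active $q$, let $G_q$ and $f_q$ be the degree-$D$ Taylor polynomials of $G_j$ at $q'$ and of $f$ at $q$. Set
$$U=B(q',3\eta),\qquad \zeta(u)=(u,G_q(u)),\qquad P(z)=\big(z''-G_q(z'),\,f_q(z)\big).$$
Within distance $O(\eta)$ of $q$, the Taylor errors are $o(\delta)$ and second derivatives are bounded. There $\zeta$ and $P$ are $L$-Lipschitz, for a constant $L\ge1$ independent of $m$ and $q$.

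#### 2) Admissible product sets

Let $\phi_i(x)$ be the vector of monomials of degree at most $D$ in $x\in\mathbb R^{n_i}$, including the constant $1$. Let $N_0$ bound the lengths of these vectors, and put $N=KDN_0$. For a list $\mathbf y=(y^1,\dots,y^N)$ of points of $\mathbb R^{n_i}$, define
$$\operatorname{hull}(\mathbf y)=\Big\{x:\ \phi_i(x)=\sum_j\lambda_j\phi_i(y^j)\text{ for some }\lambda\in[-1,1]^N\Big\}.$$

**Lemma 1.** *Every nonempty finite set lies in the hull of a list formed from at most $N_0$ of its points. If $g$ is a polynomial of degree at most $D$, then*
$$\sup_{\prod_i\operatorname{hull}(\mathbf y_i)}|g|\le N^K\max_{\prod_i\mathbf y_i}|g| .$$

A product $R=\prod_iA_i$ is *admissible at* $u\in U$ if, for some lists $\mathbf y_i$,
$$A_i=\big(\operatorname{hull}(\mathbf y_i)\cap B(\zeta_i(u),3\rho_0)\big)+B(0,\delta),$$
and
$$\zeta(u)\in R,\qquad |P(z)-P(\zeta(u))|\le c_1\delta\ \text{ for all }z\in R, \tag{3}$$
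where $c_1=2L+2$. Constant lists show that $B(\zeta(u),\delta)$ is admissible.

Let $v(u)$ be the supremum of the volumes of admissible sets, so that $\delta^n\le v(u)\le1$. Define
$$\ell=\log\big(m^nv(Z')\big)\ \text{ if }Z\in\mathcal M,\qquad \ell=0\ \text{ otherwise}.$$
Then $0\le\ell\le n\log m$.

**Lemma 2.** *Every certificate satisfies $H(\hat Z|W_m)\preceq\mathbb E\ell$. If $Z$ has a density on $\mathbb R^n$, so does every cover.*

Admissibility is a semialgebraic condition on the lists, on $u,q,\eta$, and on the Taylor coefficients. By Fact 1 we can select, definably in $u$ and these parameters, an admissible set $R(u)=\prod_iA_i(u)$ with volume at least $v(u)/2$.

**Lemma 3.** *There is an event $\mathcal G\subseteq\{Z\in\mathcal M\}$, determined by $Z$, with $\mathbb P(\mathcal G)\ge\mathbb P(Z\in\mathcal M)-O(\eta)$, on which the following holds. For all $u_1,u_2\in B(Z',\eta^3)$, all $i$ and all $a\in A_i(u_1)$, there is $\tilde a\in A_i(u_2)$ with*
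$$\big|\tilde a-a-\big(\zeta_i(u_2)-\zeta_i(u_1)\big)\big|\le2\eta^2|u_2-u_1|, \tag{4}$$
$$\operatorname{vol}\big(A_i(u_2)\cap B(\tilde a,\rho)\big)\ge\tfrac12\operatorname{vol}\big(A_i(u_1)\cap B(a,\rho)\big)\quad\text{for }\rho\in\{8\rho_0,\rho_1,\dots,\rho_T\}. \tag{5}$$

Each $A_i(u)$ has diameter at most $8\rho_0$. Hence (5) implies that, on $\mathcal G$,
$$2^{-K-1}v(Z')\le\operatorname{vol}R(u)\le2^Kv(Z')\quad\text{for }u\in B(Z',\eta^3). \tag{6}$$
Lemmas 1–3 are proved in Appendices A and B.

#### 3) The protocol

We first use private randomness and remove it afterwards. Put $c=3L+9$.

> **Algorithm 1.**
>
> 1. Each terminal announces $Y_i$. If $q$ is not active, stop. Otherwise set $u_0=Y'$.
> 2. For $t=0,\dots,T-1$:
>    - Terminal $i$ draws $a_i$ uniformly from $A_i(u_t)\cap B(X_i,c\rho_t)$.
>    - It announces $h_i=\langle X_i-a_i\rangle_{1/\rho_{t+1}}$, or $h_i=0$ if that set has volume zero.
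>    - With $h=(h_1,\dots,h_K)$, all terminals set $u_{t+1}=u_t+h'$.
> 3. Output $\hat f=f_q(\zeta(u_T))$.

In every run $|h|\le(c+1)\rho_t$. So every $u_t$ lies in $B(Z',\eta^3)\subset U$, and each round in step 2 has $O(\eta^{-n})$ possible outcomes.

**Lemma 4.** *Algorithm 1 can be converted into a deterministic protocol with the same number of rounds such that*
$$\mathbb E|\Pi|\preceq H(\hat Z)-\mathbb E\ell,\qquad \sum_iH(\hat X_i|\Pi)\preceq\mathbb E\ell .$$
*On $\mathcal G$, almost surely, $Z\in R(u_T)+B(0,c\delta)$.*

*Proof.* Work on $\mathcal G$, and put
$$\omega_{i,t}=\operatorname{vol}\big(A_i(u_t)\cap B(X_i,c\rho_t)\big).$$
We have $|\zeta(u_0)-Z|\le(2L+1)\rho_0$, so $A_i(u_0)\subset B(X_i,c\rho_0)$. Thus $\omega_{i,0}=\operatorname{vol}A_i(u_0)>0$. Suppose that all $\omega_{i,t}$ are positive, and consider the next round.

*The announcements are almost tangent to the manifold.* The point $a=(a_1,\dots,a_K)$ lies in $R(u_t)$. By (3), $|a''-G_q(a')|\le c_1\delta$. Also $|Z''-G_q(Z')|\le\delta$.

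Let $J=\nabla G_q(u_t)$. Both $a'$ and $Z'$ are within $O(\rho_0)$ of $u_t$, and $|Z-a|\le c\rho_t$. Therefore
$$G_q(Z')-G_q(a')=J(Z'-a')+O(\rho_0\rho_t),$$
and the error term is $o(\rho_{t+1})$. Since $\delta\le\rho_{t+1}$ and $|h-(Z-a)|\le\rho_{t+1}$, we obtain
$$|h''-Jh'|\le(c_1+L+3)\rho_{t+1}=(3L+5)\rho_{t+1}. \tag{7}$$
In particular, on $\mathcal G$ the round has only $O(\eta^{-d})$ possible outcomes given the past.

*The volumes telescope.* By (7) and Taylor's formula,
$$|\zeta(u_{t+1})-\zeta(u_t)-h|\le(3L+6)\rho_{t+1}.$$
Apply Lemma 3 to $a_i$, with base points $u_t$ and $u_{t+1}$. The right side of (4) is at most $2\eta^2(c+1)\rho_t\le\rho_{t+1}$. Hence
$$|\tilde a_i-X_i|\le(3L+8)\rho_{t+1},\qquad\text{so}\qquad B(\tilde a_i,\rho_{t+1})\subset B(X_i,c\rho_{t+1}).$$
Every draw that produces the same $h_i$ lies in $B(a_i,\rho_{t+1})$. Using (5), the probability of the realized announcement satisfies
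$$\mathbb P(h_i\,|\,Z,\text{past})\le\frac{\operatorname{vol}\big(A_i(u_t)\cap B(a_i,\rho_{t+1})\big)}{\omega_{i,t}}\le\frac{2\,\omega_{i,t+1}}{\omega_{i,t}}. \tag{8}$$
So $\omega_{i,t+1}>0$, and the induction continues. At the end $\omega_{i,T}>0$, which gives $Z\in R(u_T)+B(0,c\delta)$.

Multiply (8) over $i$ and $t$. Since $\omega_{i,T}\le(2c\delta)^{n_i}$, (6) gives
$$\mathbb P(\Pi\,|\,Z)=O\big(\delta^n/v(Z')\big)\quad\text{on }\mathcal G. \tag{9}$$

*Information cost.* Given $Y$, there are $O(m^d)$ possible transcripts on $\mathcal G$, by (7). There are $O(m^n)$ in all. As $\mathbb P(\mathcal G^c)\le2\epsilon$ and $H(Y)\preceq0$, we get $H(\Pi)\preceq\bar d\log m$. By (9),
$$H(\Pi|Z)\ge\mathbb E[\ell\,1_{\mathcal G}]-n\log(m\delta)-O(1),$$
so $\mathbb E\ell\preceq H(\Pi|Z)$. Together with (2), this gives
$$I(\Pi;Z)\preceq H(\hat Z)-\mathbb E\ell. \tag{10}$$

*Removing the randomness.* Apply Fact 2 to each announcement, conditionally on each value of the preceding transcript, with independent auxiliary variables. Let $S$ collect these variables. The joint law of $(Z,\Pi)$ is unchanged, and each announcement becomes a function of $S$, the past and the speaker's observation.

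An announcement of terminal $i$ depends on $Z$ only through $X_i$, given the past. The chain rule over the $O(1)$ announcements therefore gives
$$H(\Pi|S)\le I(\Pi;Z)+O(\log\log m).$$
For almost every value of $S$, the resulting run is almost surely one that Algorithm 1 produces with positive probability. Fix such a value with at most the average transcript entropy. Encode each announcement by a Shannon code conditional on the past, which adds $O(1)$ bits. By (10), this deterministic protocol has the claimed length.

*Remaining entropies.* On $\mathcal G$, the point $\hat X_i$ is within $(c+1)\delta$ of $A_i(u_T)$. This set is a union of balls of radius $\delta\ge1/m$. Hence $\hat X_i$ takes $O(m^{n_i}\operatorname{vol}A_i(u_T))$ values given $\Pi$. By (6), the logarithms of these counts sum to at most $\ell+O(1)$. The event $\mathcal G^c$ contributes at most $2\epsilon n\log m+O(1)$, because $H(\lfloor Z\rfloor)<\infty$. ∎

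#### 4) Completing the proofs

*Proof of Theorem 3.* The protocol of Lemma 4 has at most $D-3$ rounds. By (3), $|f-\hat f|=O(\delta)$ throughout the product set $R(u_T)+B(0,c\delta)$. This bound is at most $m^{-1+\epsilon}$ for large $m$, and the set contains $Z$ on $\mathcal G$. This proves item 1 and the last assertion; for inactive $q$ the transcript specifies the empty set.

Since $H(\hat Z|\Pi)\ge H(\hat Z)-\mathbb E|\Pi|$, Lemma 4 gives $\mathrm{TC}(\hat Z|\Pi)\preceq0$, which is item 2. Finally, Lemmas 4 and 2 give
$$\mathbb E|\Pi|\preceq H(\hat Z)-\mathbb E\ell\preceq H(\hat Z)-H(\hat Z|W_m)=I(W_m;\hat Z). \qquad ∎$$

*Proof of Theorem 1.* Apply Theorem 3 with $D=D(m)$ tending to infinity slowly enough. This gives the protocols, and hence $d^{\mathrm{int}}\le d^{\mathrm W}$. The reverse inequality follows from $I(\Pi;\hat Z)\le\mathbb E|\Pi|$. ∎

*Proof of Theorem 2.* The protocols just constructed are deterministic and form covers. So the exponent in each model is at most $d^{\mathrm W}$.

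Conversely, Theorem 3 turns any cover into protocols that form a certificate and have length at most $H(W_m)+o(\log m)$. So the exponent for covers is at least $d^{\mathrm W}$.

Now take a randomized protocol, and let $W$ consist of its transcript and public randomness. Each bit depends on $Z$ only through the observation of its writer, so the chain rule gives $I(W;Z)\le\sum_iI(W;X_i)$. Thus conditioning on $W$ does not increase the total correlation of $Z$. Quantization does not increase it either, so $\mathrm{TC}(\hat Z|W)=O(1)$. These variables therefore form a certificate, with cost at most the expected length. ∎

## V. The Roles of Interaction and Smoothness

### A. Problem Statements

*1) Bounded interaction.* Let $\Theta\in[0,1]^2$, $S_1\in[0,1]$ and $S_2\in[2,3]$ be independent and uniform. Terminal $i$ holds the line through $\Theta$ with slope $S_i$, that is,
$$X_i=(S_i,\ \Theta_2-S_i\Theta_1).$$
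The function to be computed is $f(Z)=\Theta$. Theorem 2 applies, and the exponent is $2$. Indeed, announcing $\langle\Theta\rangle_m$ gives a cover, and Fano's inequality gives the converse. We ask whether a bounded number of messages attains this exponent.

*2) Finite smoothness.* For $C^k$ functions with $k\ge7$, Theorem 3 leaves an overhead of $O(1/k)\log m$. We ask whether this overhead is real.

### B. Lower Bounds

**Theorem 4.** *For the intersection problem, every sequence of protocols with $r$ messages and the accuracy in (1) satisfies*
$$\mathbb E|\Pi_m|\ge(2+2^{-r-2})\log m$$
*for all large $m$. This holds even for randomized protocols.*

*Proof outline.* Fact 3 shows that a message can at most double the information about $\Theta$, apart from a multiple of the information leaked about the slopes. The full proof is in Appendix D.

**Theorem 5.** *For every $k\ge1$ there are independent scalars $X_1,X_2$ with bounded densities, a function $f\in C^k$, and a certificate $(W_m)$ with the following property. Every sequence of protocols with the accuracy in (1) satisfies*
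$$\mathbb E|\Pi_m|\ge I(W_m;\hat Z)+\frac{\log m}{25(k+2)}$$
*for infinitely many $m$.*

*Proof outline.* At a sparse sequence of scales, $f$ encodes the intersection problem over a finite field. There the terminals cannot approach the answer gradually. The full proof is in Appendix E.

## VI. Examples

**Setup 1: a singular non-Gaussian source.** Two terminals hold lines in $\mathbb R^\nu$, with $\nu\ge3$. The lines pass through a common uniform point $\Theta\in[0,1]^\nu$ and have independent uniform slope vectors. Each line has $2\nu-2$ parameters, and the pair lies on a manifold of dimension $3\nu-2$. Given $\Theta$, the lines are independent, and $I(\Theta;\hat Z)\le\nu\log m+O(1)$. By Theorem 1, the terminals can remove their dependence with $(\nu+o(1))\log m$ bits.

**Setup 2: linear equations.** The terminals hold $\nu\times\nu$ matrices, uniform in a small neighborhood of the identity. They want $w=(X_1+X_2)^{-1}e$ for a fixed vector $e$. Quantizing $w$ and $X_1w$ gives a cover, so $(2\nu+o(1))\log m$ bits suffice. Here Theorem 2 recovers the behavior of iterative refinement.

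**Setup 3: no smooth message is optimal.** Three terminals hold independent uniform pairs $(s_i,t_i)\in(0,1)^2$, and
$$f=t_1+t_2+t_3+s_1s_2+s_2s_3+s_3s_1 .$$
Quantize each $s_i$ with step $m^{-1/2}$, obtaining $\bar s_i$. Then quantize each $t_i+(s_i-\bar s_i)\sum_{j\ne i}\bar s_j$ with step $1/m$. This is a cover with exponent $9/2$.

Conversely, suppose $f$ oscillates by at most $\delta$ on a product set. Mixed differences show that the diameters of any two $s$-projections have product at most $2\delta$. Each $t_i$-fiber has diameter at most $\delta$. So the set has volume $O(\delta^{9/2})$, and the exponent is exactly $9/2$. Our theorems therefore cover problems whose cost is not the dimension of any smooth message space.

## VII. Conclusions and Open Questions

For smooth sources, the growth rate of Wyner's common information, with sublogarithmic residual dependence, is exactly the number of bits per bit of precision that the terminals must exchange to remove their dependence. For smooth functions, finding the value costs no more than verifying it, to first order.

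Several questions remain open. Our bounds are averages over the source, and we do not know whether they hold for worst-case inputs. Our protocols leave $o(\log m)$ bits of dependence rather than none. We make no claim about their computational efficiency, and they require knowledge of the source. Finally, the worst-case overhead with $r$ rounds lies between $2^{-O(r)}$ and $O(1/r)$, and its true order is unknown.

## Appendix

### A. Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Among the vectors $\phi_i(x)$, with $x$ in the finite set, choose a basis of their span that has maximal volume. By Cramer's rule, every vector has coefficients in $[-1,1]$ in this basis; this is Auerbach's argument. Repeat points to obtain a list of length $N$.

For the second claim, $g$ is a multilinear function of $\phi_1(x_1),\dots,\phi_K(x_K)$. Expand each argument in its list. ∎

*Proof of Lemma 2.* Write $W=W_m$. For active $q$, let
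$$\mathcal S=\{z:\ |P(z)-(0,\hat f)|\le\delta N^{-K}\}.$$
This set is determined by $(W,Y)$.

*Certificates.* Let $\mathcal E$ be the event that $Z\in\mathcal M$ and $|f(Z)-\hat f|\le\eta^{D+1/2}$. Then $\mathbb P(\mathcal E^c)\le\epsilon+o(1)$, and $\hat Z\in\mathcal S$ on $\mathcal E$. Put $V_0=(W,Y,1_{\mathcal E})$.

The definition of TC gives
$$\mathrm{TC}(\hat Z|V,V')\le\mathrm{TC}(\hat Z|V)+I(V';\hat Z|V). \tag{11}$$
If $V'$ is a function of a single $\hat X_i$, the last term can be omitted, because $H(\hat X_i|V)$ and $H(\hat Z|V)$ decrease by the same amount. Each $Y_i$ is a function of $\hat X_i$, so $\mathrm{TC}(\hat Z|V_0)=o(\log m)$.

For $i=1,\dots,K$ in turn, draw a list $\mathbf y_i$ of $N$ independent samples from the conditional law of $\hat X_i$ given $(V_{i-1},\hat X_{-i})$. Set $V_i=(V_{i-1},\mathbf y_i)$. Then
$$I(\mathbf y_i;\hat Z|V_{i-1})\le N\,I(\hat X_i;\hat X_{-i}|V_{i-1})\le N\,\mathrm{TC}(\hat Z|V_{i-1}).$$
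By (11), each step multiplies TC by at most $N+1$. Thus $V=V_K$ satisfies
$$I(V;\hat Z|V_0)=o(\log m). \tag{12}$$

We claim that on $\mathcal E$, almost surely,
$$\mathbf y_1\times\dots\times\mathbf y_i\times\{\hat X_{i+1}\}\times\dots\times\{\hat X_K\}\subset\mathcal S .$$
This holds for $i=0$. It passes from $i-1$ to $i$ because replacing $\hat X_i$ by an entry of $\mathbf y_i$ preserves the joint law of $(V_{i-1},\hat Z)$.

The point $\hat X_i$ and its $N$ copies are exchangeable. By Lemma 1, at most $N_0$ of these $N+1$ points lie outside the hull of the others. So $\hat X_i\in\operatorname{hull}(\mathbf y_i)$ except with probability at most $N_0/(N+1)\le\epsilon/K$. We conclude that there is an event $\mathcal F\subseteq\mathcal E$, of probability at least $1-3\epsilon$, on which
$$\hat X_i\in\operatorname{hull}(\mathbf y_i)\ \text{ for all }i,\qquad \prod_i\mathbf y_i\subset\mathcal S. \tag{13}$$

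*Covers.* Here $d=n$ and $P=f_q$. Let $\mathcal E=\mathcal F$ be the event $Z\in\mathcal M\cap R$, and define $V_0$ as above. On this event the finite sets $\langle R_i\rangle_m\cap B(Y_i,\rho_0)$ contain the points $\hat X_i$, and their product lies in $\mathcal S$. Lemma 1 supplies lists, determined by $V_0$, that satisfy (13). So (12) holds with $V=V_0$.

*Conclusion in both cases.* On $\mathcal F$, Lemma 1 gives $|P-(0,\hat f)|\le\delta$ on $\prod_i\operatorname{hull}(\mathbf y_i)$. Also $|\hat Z-\zeta(Z')|\le\delta$. Hence these lists define a set that is admissible at $Z'$.

Given $V$ and $\mathcal F$, the point $\hat Z$ lies in
$$m^{-1}\mathbb Z^n\cap\prod_i\big(\operatorname{hull}(\mathbf y_i)\cap B(Y_i,\rho_0)\big).$$
The disjoint cubes of side $1/m$ around these grid points lie in the admissible set. So there are at most $m^nv(Z')=2^{\ell}$ such points. Therefore
$$H(\hat Z|V,1_{\mathcal F})\le\mathbb E\ell+3\epsilon n\log m+H(\lfloor Z\rfloor).$$
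Finally,
$$H(\hat Z|W)\le H(\hat Z|V,1_{\mathcal F})+I(V;\hat Z|V_0)+H(Y)+2\preceq\mathbb E\ell. \qquad ∎$$

### B. Proof of Lemma 3

We first prove a general statement. Let $\Gamma_u$, for $u\in[0,1]^d$, be nonempty subsets of a fixed cube that depend definably on $u$ and on further parameters. We claim that, outside a set of $u$ of measure $O(\eta)$, the map $u\mapsto\Gamma_u$ is $(1/\eta)$-Lipschitz on $B(u,\eta)\cap[0,1]^d$ for the Hausdorff distance $d_H$. The constant is uniform in the parameters. The case $d=0$ is trivial.

Fix a coordinate vector $e$ and a real $s\ne0$. Choose definably a point $\gamma(u,s)\in\Gamma_u$ whose distance to $\Gamma_{u+se}$ is at least half the supremum of such distances. If $u+se$ leaves the cube, choose any point of $\Gamma_u$. Since $\gamma(u+se,s)\in\Gamma_{u+se}$,
$$\sup_{x\in\Gamma_u}\operatorname{dist}(x,\Gamma_{u+se})\le2\,|\gamma(u+se,s)-\gamma(u,s)|.$$
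On each line parallel to $e$, the bounded function $\gamma(\cdot,s)$ has total variation $O(1)$, by Fact 1. Integrate over $u$, and repeat with $-s$. This gives
$$\int d_H(\Gamma_u,\Gamma_{u+se})\,du=O(|s|).$$

By monotonicity, the one-sided limits of $d_H(\Gamma_u,\Gamma_{u+se})/|s|$ as $s\to0$ exist in $[0,\infty]$. Let $\Delta(u)$ be their maximum over all directions and both sides. Fatou's lemma gives $\int\Delta=O(1)$. So the definable set $\mathcal B=\{\Delta>1/(d\eta)\}$ has measure $O(\eta)$.

Thicken $\mathcal B$ by $\eta$ in one coordinate direction at a time. At each stage, lines in that direction meet the set in a bounded number of intervals, so the measure grows by $O(\eta)$. On any ball disjoint from $\mathcal B$, the map is $1/(d\eta)$-Lipschitz along coordinate segments. It is therefore $(1/\eta)$-Lipschitz on that ball. This proves the claim.

Now rescale $U$, which has side $6\eta$, to the unit cube. For each $i$, apply the claim to
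$$\Gamma_u=\left\{\left(\frac{a-\zeta_i(u)}{4\rho_0},\ \Big(\frac{\log\operatorname{vol}(A_i(u)\cap B(a,\rho))}{n\log(1/\delta)}\Big)_{\rho}\right):\ a\in A_i(u)\right\},$$
where $\rho$ runs over the radii in (5). This family is definable by Fact 1. All its coordinates lie in $[-1,1]$, because each volume lies between $\delta^n$ and $1$.

Let $\mathcal G$ be the event that $Z\in\mathcal M$ and that $Z'$ avoids the exceptional sets for its value of $q$. For each $q$ these sets have measure $O(\eta^{d+1})$. Each $\mathcal M_j$ has $O(\eta^{-d_j})$ active values of $q$, and $Z'$ has a bounded density on it. So we discard probability $O(\eta)$.

On $\mathcal G$, take $u_1,u_2\in B(Z',\eta^3)$. Every point of $\Gamma_{u_1}$ is within $|u_1-u_2|/(3\eta^2)$ of a point of $\Gamma_{u_2}$. The position coordinates give (4), since $\rho_0=\eta^4$. The logarithms of the volumes differ by at most $n\eta\log(1/\delta)\le1$, which gives (5). ∎

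### C. Proof of Corollary 1

Write $r=\operatorname{rank}\Sigma$ and $r_{-i}=\operatorname{rank}\Sigma_{-i}$, and let $d_*$ be the stated value. A quantized Gaussian vector has entropy $(\text{rank})\log m+O(1)$, uniformly in its mean. For any certificate,
$$H(\hat X_i|W)\le H(\hat X_i|\hat X_{-i})+\mathrm{TC}(\hat Z|W)=(r-r_{-i}+o(1))\log m.$$
Summing over $i$ bounds $H(\hat Z|W)$ and gives $I(W;\hat Z)\ge(d_*-o(1))\log m$.

Conversely, [2, Theorem 2] provides a linear function $W$ of $Z$ with $d_*$ coordinates, and a variable $V$ of finite entropy, such that the $X_i$ are independent given $(V,W)$. Given $W$, the vector $Z$ is Gaussian with rank at least $r-d_*$. Hence $I(V,W;\hat Z)\le d_*\log m+O(1)$. Now apply Theorem 1. ∎

### D. Proof of Theorem 4

Let $\Pi^j$ consist of the public randomness and the first $j$ messages. Put
$$\Delta_j=I(\Pi^j;\Theta),\qquad \lambda=I(\Pi^r;S_1,S_2|\Theta).$$
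Then $I(\Pi^j;\Theta,S_i)\le\Delta_j+\lambda$ for all $i$ and $j$.

Condition on a value of $\Pi^j$. In Fact 3, take $F$ and $G$ to be the $2/3$ powers of the conditional densities of $\Theta$ and $X_i$. Jensen's inequality and averaging give, in terms of differential entropy,
$$h(\Theta,S_i|\Pi^j)\le\tfrac23h(\Theta|\Pi^j)+\tfrac23h(X_i|\Pi^j)+O(1).$$
The unconditional entropies are finite. Therefore
$$\tfrac23\big(\Delta_j+I(\Pi^j;X_i)\big)\le\Delta_j+\lambda+O(1),$$
that is,
$$I(\Pi^j;X_i)\le\tfrac12\Delta_j+\tfrac32\lambda+O(1).$$

If terminal $i$ sends message $j$, that message depends on $(\Theta,S_i)$ only through $X_i$, given the past. Thus
$$\Delta_j\le I(\Pi^{j-1};\Theta,S_i)+I(\Pi^j;X_i)\le\Delta_{j-1}+\tfrac12\Delta_j+\tfrac52\lambda+O(1).$$
So $\Delta_j\le2\Delta_{j-1}+5\lambda+O(1)$. Since $\Delta_0=0$, we get $\Delta_r\le5\cdot2^r\lambda+O(1)$.

Fano's inequality gives $\Delta_r\ge(2-o(1))\log m$. The theorem follows from $\mathbb E|\Pi|\ge\Delta_r+\lambda$. ∎

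### E. Proof of Theorem 5

*The finite problem.* Let $p$ be an odd prime and $s=(p-1)/2$. The terminals hold independent uniform lines in $\mathbb F_p^2$, with slopes in two disjoint sets of size $s$. Each of the $p^2$ points is the intersection of exactly $s^2$ pairs. We claim that a deterministic protocol of depth at most $2.1\log p$ finds the intersection with probability $o(1)$.

Call a leaf *rich* if it contains at least $p^{-0.15}s^2$ pairs on which its output is correct. The other leaves contain at most $p^{1.95}s^2=o(p^2s^2)$ correct pairs in total. At a rich leaf, each terminal's set contains at least $p^{-0.15}s$ lines through the output point.

Call a node *large* if it is reached with probability greater than $p^{-0.4}$. There are $O(p^{0.4}\log p)$ large nodes. Every other leaf is equal to, or lies below, a non-large child of a large node.

At such a child, one terminal's set of lines has density $\alpha\le p^{-0.2}$. For a uniform point, the number of these lines through it is a sum of $s$ pairwise independent indicators. It has mean $\alpha s$ and variance at most $\alpha s$. By Chebyshev's inequality, only $O(p^{1.1})$ points lie on at least $p^{-0.15}s$ of these lines.

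Hence the outputs of all rich leaves take $O(p^{1.5}\log p)$ values. The intersection is uniform on $p^2$ points, so the claim follows.

*The embedding.* Choose odd primes $p_j$ with $\sum_{l<j}\log p_l=o(\log p_j)$, growing fast enough for the estimates below. Start with $[0,1]$. At level $j$, split each current interval into $p_j(p_j-1)/2$ equal parts, and keep the middle fraction $1-2^{-j}$ of each part. The resulting Cantor set has positive measure.

Let $X_1,X_2$ be independent and uniform on this set. For each terminal, label the level-$j$ parts of every interval by its possible lines over $\mathbb F_{p_j}$. All labels are independent and uniform.

Let $g_j$ be a smooth function that, on each product of level-$j$ intervals, encodes the intersection of the two labels by a multiple of $p_j^{-2}$ in $[0,1)$. The gaps between these intervals have length at least $p_j^{-2-o(1)}$. So we may take $\|g_j\|_{C^k}\le p_j^{2k+o(1)}$, and
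$$f=\sum_jp_j^{-2k-1}g_j\in C^k .$$

For $m=p_j^{2k+4}$, let $W_m$ consist of all labels of levels below $j$, together with the intersection point at level $j$. This variable makes the sources independent and determines $f$ within $1/m$. Its entropy is $(2+o(1))\log p_j$. For other values of $m$, take $W_m=\hat Z$. This defines a certificate.

Now take a protocol at $m=p_j^{2k+4}$, and fix its randomness and all labels outside level $j$. An estimate of $f$ within $m^{-1+o(1)}$ determines the level-$j$ intersection. By the claim, $\mathbb P(|\Pi_m|\le2.1\log p_j)\to0$. The expected length therefore exceeds $H(W_m)$ by at least
$$(0.1-o(1))\log p_j=\frac{(1-o(1))\log m}{20(k+2)}. \qquad ∎$$
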